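\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\def\epsilon{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{\bf The critical exponent $1/3$ for the convexity of level sets of semilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study for which nonlinearities $f$ the minimal positive solution of $\Delta u+f(u)=0$, with Dirichlet boundary conditions, has convex upper level sets in every convex domain. In every dimension $N\ge3$, we find the optimal growth rate. If $f$ is $C^1$ and non-decreasing, with $f(0)>0$, this property forces $f(t)=O(t^{1/3})$ at infinity, and it does hold for $f(t)=1+t^{1/3}$. When $f$ behaves like $t^r$ at $0$, with $r<1$, the critical exponent is $(1+2r)/3$. This gives a necessary and sufficient condition for sums of powers, and it shows that Kennington's power concavity criterion is sharp, even for mere quasi-concavity. In every dimension $N\ge2$, we also prove that the constants are the only positive non-decreasing convex $C^1$ nonlinearities with this property. In particular, it fails for the linear equation $\Delta u+u+1=0$. The proofs rely on the behavior of the solutions near an edge, on a convexity inequality for sublinear equations, and on a sliding argument.
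\end{abstract}

\section{Introduction and main results}\label{intro}

We consider the solutions $u\in C^2(\Omega)\cap C(\overline\Omega)$ of
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
\Delta u+f(u)&=&0&\hbox{in }\Omega,\\
u&>&0&\hbox{in }\Omega,\\
u&=&0&\hbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega$ is a bounded convex domain of $\R^N$. A function is quasi-concave if its upper level sets are convex. Lions~\cite{li} conjectured in 1981 that the solutions of~\eqref{eq} are quasi-concave. This is known for some classes of functions $f$ and is false for some others, even for stable solutions. Our goal is to locate the border between the two situations.

Throughout the paper, $f\in C([0,+\infty))\cap C^1((0,+\infty))$ is positive in $(0,+\infty)$, and there are $r\in[0,1)$ and $\beta\in(0,1]$ such that
\begin{equation}\label{hyp}
\frac{tf'(t)}{f(t)}\ge r\ \hbox{ for all }t>0,\qquad\frac{tf'(t)}{f(t)}=r+O(t^\beta)\ \hbox{ as }t\to0^+.
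\end{equation}
The function $h(t):=f(t)/t^r$ is then non-decreasing, and $h(t)=h(0^+)+O(t^\beta)$ as $t\to0^+$, with $h(0^+)>0$. Nothing else is assumed for large $t$. Typical examples are
\begin{itemize}
\item all non-decreasing $f\in C^1([0,+\infty))$ with $f(0)>0$, for which $r=0$;
\item all finite sums of non-negative powers of $t$ with positive coefficients, provided the smallest exponent $r$ is less than $1$.
\end{itemize}

If~\eqref{eq} has a solution, then it has a minimal one, denoted by $u_\Omega$, and $u_\Omega$ is semi-stable (see Section~\ref{sec2}). If $f(t)/t$ is decreasing, there is no other solution~\cite{bo}. We say that $f$ has property $(Q_N)$ if
\begin{center}
\it $u_\Omega$ is quasi-concave for every smooth strictly convex bounded domain\\ $\Omega\subset\R^N$ in which~\eqref{eq} has a solution.
\end{center}
Here, strictly convex means that all principal curvatures of $\partial\Omega$ are positive. Our main result is part~$(i)$ of the following theorem. Part~$(ii)$, which shows that the exponent is optimal, is a case of Kennington's concavity principle~\cite{ke}.

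\begin{theorem}\label{th1}
Let $f$ satisfy~\eqref{hyp}.
\begin{enumerate}
\item[(i)] If $f$ has property $(Q_N)$ for some $N\ge3$, then
\begin{equation}\label{growth}
f(t)=O\big(t^{(1+2r)/3}\big)\ \hbox{ as }t\to+\infty.
\end{equation}
\item[(ii)] If $w\mapsto h(w^{3/(1-r)})$ is concave in $(0,+\infty)$, then, in every bounded convex domain of any dimension, problem~\eqref{eq} has a unique solution $u$, and $u^{(1-r)/3}$ is concave. This applies to $f(t)=t^r+t^{(1+2r)/3}$.
\end{enumerate}
\end{theorem}

In terms of the function $w\mapsto h(w^{3/(1-r)})$, concavity is thus sufficient and at most linear growth is necessary. For sums of powers these two conditions coincide, and we get at once a complete answer.

\begin{cor}\label{cor1}
Let $N\ge3$ and $f(t)=\sum_{j=1}^Ja_jt^{s_j}$, with $a_j>0$, $0\le s_1<\cdots<s_J$ and $s_1<1$. Then $f$ has property $(Q_N)$ if and only if
$$3s_J-2s_1\le1.$$
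In particular, $1+t^s$ with $s>0$ has property $(Q_N)$ if and only if $s\le1/3$.
\end{cor}

For instance, both $1$ and $\sqrt t$ have property $(Q_N)$, whereas their sum does not if $N\ge3$. The property also fails for all the concave-convex nonlinearities $t^r+t^s$, $0<r<1<s$, of Ambrosetti, Brezis and Cerami~\cite{abc}.

The second result covers the plane as well, and settles the case of convex nonlinearities.

\begin{theorem}\label{th2}
Let $N\ge2$, and let $f\in C^1([0,+\infty))$ be convex and non-decreasing, with $f(0)>0$. Then $f$ has property $(Q_N)$ if and only if it is constant.
\end{theorem}

Hence there are smooth strictly convex planar domains in which the unique positive solution of $\Delta u+u+1=0$ is not quasi-concave. Lastly, in dimension $3$, a single explicit domain serves for all the functions $1+t^s$ with $1/3<s\le1$.

\begin{theorem}\label{th3}
Let $\cT$ be the tetrahedron $\{(x,y,z):x>0,\ y>0,\ x<z<1-y\}$, and let $s\in(1/3,1]$. The unique solution of~\eqref{eq} in $\cT$ with $f(t)=\lambda(1+t^s)$ is not quasi-concave for all $\lambda$ large enough if $s<1$, and for all $\lambda$ below and close enough to the principal eigenvalue $\lambda_1(\cT)$ if $s=1$.
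\end{theorem}

\subsection*{Comments on concavity properties}

The first positive results are the concavity of the square root of the torsion function in the plane, due to Makar-Limanov~\cite{ml}, and the log-concavity of the principal eigenfunction, due to Brascamp and Lieb~\cite{bl}. Log-concavity extends to the case where $v\mapsto e^{-v}f(e^v)$ is concave and non-increasing~\cite{cs,ko,li}. Kennington~\cite{ke} obtained power concavity for $f(t)=t^r$ with $0\le r<1$, as a consequence of a general structure condition. Borrelli, Mosconi and Squassina~\cite{bms} proved quasi-concavity when $\sqrt F$ is concave and $F/f$ is convex, where $F(t)=\int_0^tf$, and they raised the question of the largest class of functions $f$ for which Lions' statement holds.\footnote{In the arXiv version of~\cite{bms}, an auxiliary statement (Theorem~1.1) asserts log-concavity when $f(t)/t$ is non-increasing and $v\mapsto e^v/f(e^v)$ is convex, and $1+\sqrt t$ is given as an example. By Corollary~\ref{cor1}, this cannot hold if $N\ge3$. The concavity maximum principle requires the convexity of $v\mapsto(|p|^2+e^{-v}f(e^v))^{-1}$ for every $p\in\R^N$, which does not follow from the case $p=0$. The main theorem of~\cite{bms}, quoted in the text, is not affected.} All these conditions are sufficient ones, designed to make a function of $u$ concave. Corollary~\ref{cor1} shows that, for sums of powers and $N\ge3$, even quasi-concavity is lost as soon as Kennington's condition fails.

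On the negative side, Hamel, Nadirashvili and Sire~\cite{hns} disproved Lions' conjecture with specially constructed nonlinearities. In view of the work of Cabr\'e and Chanillo~\cite{cc}, it could still be hoped that semi-stable solutions are quasi-concave. This is the last open problem in the paper of Hamel and Nadirashvili~\cite{hn}. It was answered negatively by Zhang~\cite{z1}, whose result is the closest to ours; see also the survey~\cite{z2}. He treats the convex functions $f$ for which the one-dimensional branch of solutions has a non-degenerate turning point, such as $e^t$ and $(a+t)^p$ with $p>1$. That mechanism is absent when $f(t)/t$ is decreasing, since there is then no turning point. Theorem~\ref{th2} removes the assumption on the turning point. Theorem~\ref{th1} shows that the obstruction actually appears far below linear growth, for concave functions $f$, when the solution is unique.

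Hamel and Nadirashvili~\cite{hn} considered perturbations of the eigenvalue problem, including
$$\Delta u+(\lambda_1(\Omega)+\epsilon)u-\delta u^r=0,\qquad0\le r<1.$$
They proved that the positive solutions are log-concave if $\Omega$ is smooth and strictly convex and if $\epsilon$ and $\delta$ are small and comparable, and they asked how small $\epsilon$ has to be. When $\epsilon$ and $\delta$ are negative, Corollary~\ref{cor1} shows that some smallness is needed for every $r$ if $N\ge3$. For $r=0$, the proof of Theorem~\ref{th2} shows that no condition $|\epsilon|\le c\,\lambda_1(\Omega)$ with a universal $c>0$ is enough, even in the plane. Theorem~\ref{th3} with $s=1$ shows that in a tetrahedron the conclusion fails for all small $\epsilon<0$.

\subsection*{Comments on the proofs, and the role of edges}

The exponent $1/3$ can be explained as follows. Let $f(0)>0$, and let $\Omega\subset\R^3$ have a right-angled edge along the $z$-axis. Near the edge, $u$ is the sum of a singular term independent of $z$, of size $xy\,|\log(x^2+y^2)|$, and of $c(z)\,xy$. Since the singular term dominates, quasi-concavity forces $c$ itself to be concave, so that $c$ grows at most linearly. In a cone, $c(z)$ is comparable to $u/z^2$, where $u$ is evaluated in the middle of the cross-section. Therefore $u\lesssim z^3$ and $f(u)\approx u/z^2\lesssim u^{1/3}$.

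For general $r$, the critical opening of the edge is $\pi/\kappa$, where
$$\kappa:=\frac2{1-r},$$
and we approach it by wider openings. In polar coordinates $(\rho,\theta)$, set
$$S_k:=\Big\{0<\rho<1,\ |\theta|<\frac\pi{2k}\Big\},\qquad\psi:=\rho^k\cos k\theta.$$

\begin{pro}\label{pro1}
Let $f$ satisfy~\eqref{hyp}. Assume either that $f$ has property $(Q_3)$ and $\omega=S_k$ with $\kappa-1/2\le k<\kappa$, or that $f$ has property $(Q_2)$ and $\omega=(0,1)$, in which case we set $k=1$ and $\psi(x)=x$. Then there is $\ell^*\in(0,+\infty]$ such that $u_\ell:=u_{\ell\omega}$ exists and depends continuously on $\ell\in(0,\ell^*)$, the limit
$$a(\ell):=\lim_{x\to0}\frac{u_\ell(x)}{\psi(x)}\in(0,+\infty)$$
exists, and $a^{-1/k}$ is convex in $(0,\ell^*)$. Moreover, if $\ell^*<+\infty$, then $\|u_\ell\|_\infty\to+\infty$ as $\ell\to\ell^*$.
\end{pro}

As $k\to\kappa$, the quantity $a(\ell)^{1-r}$ splits into a large constant and a part which stays bounded. The convexity of $a^{-1/k}$ then prevents the latter from growing faster than $\ell$. No fine asymptotic expansion is needed, because the sublinear equation is convex in the variable $u^{1-r}$, a change of unknown also used in~\cite{bk}.

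Slowly varying domains were used to build counterexamples by Wang~\cite{w} and Zhang~\cite{z1}. Corner expansions were used by Andrews, Clutterbuck and Hauer~\cite{ach} to disprove the quasi-concavity of Robin ground states, and domains with corners already serve in~\cite{ke} to show the optimality of concavity exponents. For the heat flow, the weakest concavity property that is preserved was identified by Ishige, Salani and Takatsu~\cite{ist}.

\subsection*{Some open problems}

The proof of Theorem~\ref{th1} needs an edge, hence $N\ge3$. In the plane, we only prove for general $f$ that $(Q_2)$ implies $f(t)=O(t)$ (Corollary~\ref{cor2}).

\begin{open}
For which $s\in(1/3,1)$ does $1+t^s$ have property $(Q_2)$?
\end{open}

Outside sums of powers, the two conditions in Theorem~\ref{th1} need not coincide, and we do not obtain a characterization.

\begin{open}
Is there $s_0>0$ such that every $f$ satisfying~\eqref{hyp} and $tf'(t)\le s_0f(t)$ for all $t>0$ has property $(Q_N)$, with no condition on $f''$?
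\end{open}

\section{Minimal solutions and dilations of the domain}\label{sec2}

In this section, $\omega$ is a bounded convex domain of $\R^n$, $n\ge1$, and $G$ denotes its Green operator. A super-solution is a bounded continuous positive function $w$ in $\omega$ such that $-\Delta w\ge f(w)$ in the sense of distributions. We call $\omega$ {\it admissible} if it has a super-solution. Notice that $f$ is non-decreasing and that $f(t)/t\to+\infty$ as $t\to0^+$. We fix $r'\in(r,1)$ and $t_0\in(0,1]$ such that
\begin{equation}\label{t0}
tf'(t)\le r'f(t)\ \hbox{ for }0<t\le t_0.
\end{equation}

If $0\le u\le K$ and $-\Delta u\le K$ in $\omega$, with $u=0$ on $\partial\omega$, then
\begin{equation}\label{bdry}
u\le2K\,\mathrm{dist}(\cdot,\partial\omega).
\end{equation}
This follows from a comparison with $K(3d-d^2)/2$ in $\omega\cap\{d<1\}$, where $d$ is the distance to a supporting hyperplane.

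\begin{lem}\label{lem1}
Let $\omega$ be admissible. Then~\eqref{eq} has a solution $u_\omega$ in $\omega$ which lies below all super-solutions. Moreover, let $d\ge0$ and let $\Omega_j\subset\omega\times\R^d$ be bounded convex domains such that each compact subset of $\omega\times\R^d$ lies in $\Omega_j$ for large $j$. Then $u_{\Omega_j}(x,z)\le u_\omega(x)$ and $u_{\Omega_j}(x,z)\to u_\omega(x)$ locally uniformly.
\end{lem}

\begin{proof}
Let $\varphi>0$ be a principal eigenfunction of $\omega$, so small that $f(t)\ge4\lambda_1(\omega)t$ for $0\le t\le\max\varphi$. Let $w$ be a super-solution. Consider a homothetic copy $\omega'\Subset\omega$ with $\lambda_1(\omega')\le2\lambda_1(\omega)$, and the corresponding dilation $\varphi'$ of $\varphi$. If $c$ is the largest number in $(0,1]$ such that $w\ge c\varphi'$ in $\omega'$, then $-\Delta w\ge2\lambda_1(\omega')c\varphi'$, whence $w\ge2c\varphi'$. Thus $c=1$, and $w\ge\varphi$ by letting $\omega'\to\omega$. The iterates of $v\mapsto Gf(v)$ starting from $\varphi$ increase to a solution $u_\omega$ lying below every $w$.

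The function $u_\omega(x)$ is a super-solution in every bounded convex domain $\Omega'\subset\omega\times\R^d$, and $u_{\Omega'}$ increases with $\Omega'$. Let $W\le u_\omega$ be the supremum of the functions $u_{\Omega'}$ with $\Omega'\Subset\omega\times\R^d$. It is an increasing limit of solutions, so it solves the equation. It is positive and invariant under translations in $z$. Hence $W=u_\omega$ by minimality. Since $W\le\liminf u_{\Omega_j}$, the conclusion follows from interior estimates.
\end{proof}

The solution $u_\omega$ is semi-stable. Otherwise $-\Delta-f'(u_\omega)$ would have a negative principal eigenvalue in a smooth $\omega'\Subset\omega$, with eigenfunction $\phi>0$ extended by $0$, and $u_\omega-\epsilon\phi$ would be a super-solution for small $\epsilon>0$.

Convex domains can be exhausted by smooth strictly convex bounded ones, and quasi-concavity is preserved by pointwise limits. Lemma~\ref{lem1} therefore gives:
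\begin{equation}\label{all}
(Q_N)\ \Longrightarrow\ u_\omega\hbox{ is quasi-concave for every admissible }\omega\subset\R^n,\ n\le N.
\end{equation}

Assume now that $0\in\overline\omega$. When $\ell\omega$ is admissible, we write
$$u_\ell:=u_{\ell\omega},\qquad v_\lambda(x):=u_\ell(\ell x),\qquad\lambda=\ell^2,$$
and we extend these functions by $0$. Thus $v_\lambda$ is the minimal solution of $-\Delta v=\lambda f(v)$ in $\omega$. Both families are non-decreasing in their parameters. By Lemma~\ref{lem1} and Dini's theorem, $\ell\mapsto u_\ell$ is left-continuous for the uniform norm.

Let $X_\lambda$ be the space of the functions $\zeta\in C(\omega)$ such that $\zeta/v_\lambda$ is bounded, with norm $\|\zeta/v_\lambda\|_\infty$. Since $tf'(t)/f(t)$ is non-negative and bounded on bounded intervals,
$$K_\lambda\zeta:=\lambda\,G\big(f'(v_\lambda)\zeta\big)$$
defines a bounded positive operator in $X_\lambda$. We call $\lambda$ {\it regular} if $v_\lambda$ exists and the spectral radius of $K_\lambda$ is less than $1$. If $v_\lambda\le t_0$, then $\|K_\lambda\|\le r'$ by~\eqref{t0}, and $\lambda$ is regular. This is the case for small $\lambda$, because $t_0(1-|x|^2/R^2)$ is a super-solution in the ball $B_R$ for small $R$.

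Let $\lambda_0$ be regular. The function $(t,\sigma)\mapsto tf'(\sigma t)/f(t)$ extends continuously to $t=0$, for $\sigma\in[1/2,2]$. Hence $v\mapsto f(v)/f(v_{\lambda_0})$ is of class $C^1$ from a neighborhood of $v_{\lambda_0}$ in $X_{\lambda_0}$ into $L^\infty(\omega)$, and $v\mapsto Gf(v)$ is of class $C^1$ with values in $X_{\lambda_0}$. The implicit function theorem provides solutions $\tilde v_\lambda=\lambda Gf(\tilde v_\lambda)$ for $\lambda$ near $\lambda_0$, which tend to $v_{\lambda_0}$ in $X_{\lambda_0}$. For $\lambda>\lambda_0$ one has $v_{\lambda_0}\le v_\lambda\le\tilde v_\lambda$. Thus $v_\lambda\to v_{\lambda_0}$ in $X_{\lambda_0}$ as $\lambda\to\lambda_0^+$. Then $K_\lambda\to K_{\lambda_0}$ in norm, and every $\lambda>\lambda_0$ close to $\lambda_0$ is regular. We define
$$\ell^*:=\sup\big\{L>0:\ \ell^2\hbox{ is regular for all }\ell\in(0,L)\big\}\in(0,+\infty].$$
We have shown that $\ell\mapsto u_\ell$ is continuous in $(0,\ell^*)$ for the uniform norm, and that $(\ell^*)^2$ is not regular if $\ell^*<+\infty$.

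\begin{lem}\label{lem2}
If $f$ has property $(Q_{n+1})$, then $(x,\ell)\mapsto u_\ell(x)$ is quasi-concave in the convex set $\{0<\ell<\ell^*,\ x\in\ell\omega\}$.
\end{lem}

\begin{proof}
Fix $L<L'<\ell^*$. For $R>0$, the convex domain
$$\Omega_R:=\big\{(x,z):0<z<RL,\ x\in(z/R)\,\omega\big\}$$
is contained in $L\omega\times\R$. It is admissible, and $u_{\Omega_R}$ is quasi-concave by~\eqref{all}. It is then enough to show that $u_{\Omega_R}(x,R\ell)\to u_\ell(x)$ as $R\to+\infty$, for $0<\ell<L$ and $x\in\ell\omega$.

Along subsequences, $u_{\Omega_R}(x,z+R\ell)$ converges locally uniformly in $\ell\omega\times\R$ to a solution $w\le u_L$ of $\Delta w+f(w)=0$. By~\eqref{bdry}, $w$ vanishes continuously on the boundary. By Lemma~\ref{lem1}, $w\ge u_{\ell'}$ for all $\ell'<\ell$, whence $w\ge u_\ell$.

For the opposite inequality, pick $x_0\in\frac{L'-L}{L'-\ell}\,\omega\subset\omega$, and set $D_\tau:=\ell x_0+\tau(\omega-x_0)$ for $\tau\in[\ell,L']$. Then $D_\ell=\ell\omega$, $D_\tau\supset\ell\overline\omega$ for $\tau>\ell$, and $D_{L'}\supset L\omega$. In particular $w\le u_{D_{L'}}$. The functions $u_{D_\tau}$ are translates of the functions $u_\tau$, so they depend continuously on $\tau$. If $w\le u_{D_\tau}$ for some $\tau>\ell$, then $u_{D_\tau}-w$ is bounded and superharmonic in the cylinder $\ell\omega\times\R$. Hence
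$$u_{D_\tau}-w\ge\min_{\ell\overline\omega}u_{D_\tau}>0,$$
and $w\le u_{D_{\tau'}}$ for all $\tau'$ close to $\tau$. By sliding $\tau$ down to $\ell$, we get $w\le u_\ell$.
\end{proof}

We end this section with the change of unknown announced in the introduction. If $u>0$ and $y=u^{1-r}$, then
$$\cN(y):=\Delta y+\frac r{1-r}\,\frac{|\nabla y|^2}y=(1-r)\,\frac{\Delta u}{u^r}.$$
The operator $\cN$ is convex and homogeneous of degree $1$ on positive functions. It is therefore subadditive.

\begin{lem}\label{lem3}
Let $u,v\in C^2(\omega)\cap C(\overline\omega)$ and $p$ be positive in $\omega$. If $-\Delta u\le p\,u^r$ and $-\Delta v\ge p\,v^r$ in $\omega$, and $u\le v$ on $\partial\omega$, then $u\le v$ in $\omega$.
\end{lem}

\begin{proof}
Otherwise, $\sigma u^{1-r}-v^{1-r}$ has a positive interior maximum for some $\sigma\in(0,1)$. At that point,
$$-\sigma(1-r)p\le\cN(\sigma u^{1-r})\le\cN(v^{1-r})\le-(1-r)p,$$
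which is impossible.
\end{proof}

\section{The coefficient at the vertex: proof of Proposition~\ref{pro1}}\label{sec3}

We begin with two estimates in $S_k$, for $\kappa-1/2\le k<\kappa$. It is essential that their constants $C,c>0$ depend only on $r$, and not on $k$. Set
$$\eta:=2-k(1-r)\in(0,1/2],\quad\hbox{so that}\quad k-2+\eta=kr.$$

Let $\chi(\theta):=((\pi/2k)^2-\theta^2)/2$, which satisfies $0\le\chi\le C\cos k\theta$. For $e\in(0,2]$, let
$$Z_e:=A\,(\rho^k-\rho^{k+e})\cos k\theta+\rho^{k+e}\chi(\theta).$$
One has $-\Delta Z_e=\rho^{k+e-2}\big[Ae(2k+e)\cos k\theta+1-(k+e)^2\chi\big]$. Taking $A$ equal to a large constant times $1/e$, we get
\begin{equation}\label{Z}
-\Delta Z_e\ge\rho^{k-2+e}\quad\hbox{and}\quad0<Z_e\le\frac Ce\,\psi\quad\hbox{in }S_k.
\end{equation}
Given $\gamma\in[0,1]$ and $K>0$, take $e=\eta+\gamma$ and $W=\sigma Z_e$ with $\sigma^{1-r}=K(C/e)^r$. Since $\psi\le\rho^k$, this function satisfies
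\begin{equation}\label{W}
-\Delta W\ge K\rho^\gamma W^r\quad\hbox{and}\quad0<W^{1-r}\le\frac{CK}{\eta+\gamma}\,\psi^{1-r}\quad\hbox{in }S_k.
\end{equation}

Next, fix a closed disk $D\subset S_\kappa\subset S_k$ centered at $(1/2,0)$. Every non-negative superharmonic function $w$ in $S_k$ satisfies
\begin{equation}\label{hopf}
w\ge c\,\big(\min_Dw\big)\,\psi\quad\hbox{in }S_k\cap\{\rho\le1/2\}.
\end{equation}
Indeed, the conformal map $\xi\mapsto\xi^k$ sends $S_k$ onto the unit half-disk and $\psi$ to the real part. The image of $D$ contains a disk of fixed radius centered at $2^{-k}\in[2^{-\kappa},1/2]$, and~\eqref{hopf} is then the Hopf lemma. If $\omega=(0,1)$, then~\eqref{hopf} holds in $(0,1/2]$ with $D=\{1/2\}$, by concavity.

\vskip0.2cm
\noindent{\it Step 1: existence of $a(\ell)$.} This is clear if $\omega=(0,1)$, and then $a(\ell)$ is bounded when $u_\ell$ is, by~\eqref{bdry}. Let $\omega=S_k$. Since $-\Delta v_\lambda\le\lambda h(\|v_\lambda\|_\infty)v_\lambda^r$, Lemma~\ref{lem3} and~\eqref{W} with $\gamma=0$ give $v_\lambda\le C'\psi$. Here $C'$ depends only on $f$, $k$ and upper bounds for $\lambda$ and $\|v_\lambda\|_\infty$. Hence $0\le-\Delta v_\lambda\le C''\rho^{k-2+\eta}$.

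In $\epsilon S_k$, write $v_\lambda$ as the sum of a harmonic function $H_\epsilon$ with the same boundary values and of a Green potential. By~\eqref{Z} and scaling, the potential lies between $0$ and $O(\epsilon^\eta)\psi$. By the conformal map and an odd reflection, $H_\epsilon/\psi$ has a limit at the vertex. As $\epsilon$ is arbitrary, so has $v_\lambda/\psi$. This limit is $\ell^ka(\ell)$, and it is positive by~\eqref{hopf}.

\vskip0.2cm
\noindent{\it Step 2: convexity of $q:=a^{-1/k}$.} Let $\ell=(1-\mu)\ell_0+\mu\ell_1$ with $\mu\in[0,1]$, and set $\bar q:=(1-\mu)q(\ell_0)+\mu q(\ell_1)$. Let $e_1$ be the unit vector along the axis of $\omega$. As $\epsilon\to0^+$, one has $u_{\ell_i}(\epsilon q(\ell_i)e_1)=\epsilon^k(1+o(1))$ for $i=0,1$. Lemma~\ref{lem2} yields $u_\ell(\epsilon\bar qe_1)\ge\epsilon^k(1+o(1))$. Thus $a(\ell)\bar q^k\ge1$, that is, $q(\ell)\le\bar q$.

\vskip0.2cm
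\noindent{\it Step 3: the branch does not stop at a bounded solution.} Assume that $\ell^*<+\infty$ and that the functions $u_\ell$ are uniformly bounded. Let $\lambda^*=(\ell^*)^2$. The increasing limit $v^*$ of $v_\lambda$ as $\lambda\to\lambda^*$ is a solution, by~\eqref{bdry}, and it is the minimal one. By Step~1, $a$ is bounded. The function $q$ is then convex, non-increasing and bounded away from $0$. Hence $\ell^ka(\ell)$ is a Lipschitz-continuous function of $\lambda$ in $[\lambda^*/2,\lambda^*)$.

For $\lambda<\lambda'<\lambda^*$, the function $v_{\lambda'}-v_\lambda$ is non-negative and superharmonic. By~\eqref{hopf}, its minimum in $D$ is $O(\lambda'-\lambda)$. Letting $\lambda'\to\lambda^*$, we see that
$$z_\lambda:=\frac{v^*-v_\lambda}{\lambda^*-\lambda}\ge0$$
has a bounded minimum in $D$. It solves $-\Delta z_\lambda=\lambda^*c_\lambda z_\lambda+f(v_\lambda)$, where $c_\lambda\to f'(v^*)$ locally uniformly in $\omega$. By the Harnack inequality and interior estimates, a subsequence converges locally uniformly to a function $z\ge0$ such that
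$$-\Delta z=\lambda^*f'(v^*)z+f(v^*)\ \hbox{ in }\omega.$$
Choose $M$ such that $M\lambda^*(1-r')\ge1$ and $Mv^*>z$ in the compact set $\{v^*\ge t_0\}$. By~\eqref{t0}, $Mv^*$ is a super-solution of this linear equation in $\{v^*<t_0\}$. Therefore $\zeta:=\min(z,Mv^*)$ is a super-solution of it in $\omega$, whence
$$\zeta\ge K_{\lambda^*}\zeta+v^*/\lambda^*.$$
It follows that $v^*/\lambda^*\le\zeta\le Mv^*$ and $K_{\lambda^*}\zeta\le(1-1/(M\lambda^*))\,\zeta$. Since $K_{\lambda^*}$ is a positive operator, its spectral radius is less than $1$. Thus $\lambda^*$ is regular, a contradiction. Proposition~\ref{pro1} is proved.\hfill$\Box$

\begin{cor}\label{cor2}
If $f$ satisfies~\eqref{hyp} and $(Q_2)$, then $f(t)\le C(1+t)$ for some $C>0$. Moreover, for $\omega=(0,1)$, one has $\|u_\ell\|_\infty\to+\infty$ as $\ell\to\ell^*$.
\end{cor}

\begin{proof}
Let $M(\ell):=\|u_\ell\|_\infty$. The function $u_\ell$ is concave and symmetric, so $u_\ell\ge M(\ell)/2$ in $[\ell/4,3\ell/4]$. The equation then gives $M(\ell)\ge c\,\ell^2f(M(\ell)/2)$. If $\ell^*=+\infty$, this forces $M(\ell)\to+\infty$, because $f(t)\ge h(0^+)t^r$. If $\ell^*<+\infty$, the same holds by Proposition~\ref{pro1}. By continuity, $M$ takes every value $2t\ge M(\ell_0)$ at some $\ell\ge\ell_0$, where $\ell_0<\ell^*$ is fixed. Hence $f(t)\le2t/(c\ell_0^2)$ for these $t$.
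\end{proof}

\section{Proof of Theorem~\ref{th1}: the critical exponent}\label{sec4}

{\it Proof of part~$(i)$.} By~\eqref{all}, $f$ has properties $(Q_3)$ and $(Q_2)$. After a dilation of the space variable, we can assume that $h(0^+)=1$, so that $f(t)\ge t^r$. We take $\omega=S_k$ and set
$$b(\ell):=a(\ell)^{1-r}.$$
Unless otherwise stated, the constants $C,c>0$ depend only on $f$, and not on $k$ or $\ell$.

\vskip0.2cm
\noindent{\it Step 1: the pure power.} Let $U_\ell$ be the positive solution of $-\Delta U=U^r$ in $\ell S_k$ vanishing on the boundary. It is unique by Lemma~\ref{lem3}, and $U_\ell(x)=\ell^\kappa U_1(x/\ell)$. Set $Y_\ell:=U_\ell^{1-r}$, so that $\cN(Y_\ell)=-(1-r)$. Step~1 of Section~\ref{sec3} applies to this equation, and by scaling there is $B=B(k)>0$ such that
$$\lim_{x\to0}\frac{Y_\ell}{\psi^{1-r}}=\ell^\eta B.$$
We claim that
\begin{equation}\label{B}
c/\eta\le B\le C/\eta.
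\end{equation}
The upper bound follows from~\eqref{W} with $\gamma=0$ and $K=1$. For the lower bound, let $g(\rho):=(1-\rho^\eta)^{1/(1-r)}$. Then
$$-\Delta(g\psi)=-\Big(g''+\frac{2k+1}\rho\,g'\Big)\psi\le\frac{\eta(\eta+2k)}{1-r}\,\rho^{\eta-2}g^r\psi\le\frac{\eta(\eta+2k)}{1-r}\,(g\psi)^r,$$
because $\psi^{1-r}\le\rho^{2-\eta}$. Lemma~\ref{lem3}, applied to a multiple of $g\psi$, gives $B\ge(1-r)/(\eta(\eta+2k))$.

Furthermore, $U_2\le C$ by comparison with the solution in the disk of radius $2$. By~\eqref{bdry}, it follows that
\begin{equation}\label{arc}
U_2\le C\psi\ \hbox{ on the arc }\{\rho=1\}\cap\overline{S_k}.
\end{equation}

\vskip0.2cm
\noindent{\it Step 2: two small sectors.} Fix $\ell_1\in(0,1)$, independent of $k$, such that the disk of radius $\ell_1$ has a super-solution bounded by $t_0$. Then $\ell^*>\ell_1$, and $u_{\ell_1}\le C\rho$ by~\eqref{bdry}. Hence $h(u_{\ell_1})\le1+K\rho^\beta$ with $K$ independent of $k$. Let $W$ be given by~\eqref{W} with $\gamma=\beta$. By subadditivity,
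$$\cN(Y_1+W^{1-r})\le-(1-r)(1+K\rho^\beta).$$
Lemma~\ref{lem3} gives $u_{\ell_1}^{1-r}\le Y_1+W^{1-r}$ in $\ell_1S_k$. On the other hand, $u_{\ell_0}\ge U_{\ell_0}$ for $\ell_0:=\ell_1/2$. Using~\eqref{W} and~\eqref{B}, we obtain
\begin{equation}\label{two}
b(\ell_1)\le B+C,\qquad b(\ell_0)\ge\ell_0^\eta B\ge B+\eta B\log\ell_0\ge B-C.
\end{equation}

\vskip0.2cm
\noindent{\it Step 3: a linear upper bound.} By Proposition~\ref{pro1}, the function $Q:=(b/B)^{-1/(2-\eta)}$, which is a multiple of $a^{-1/k}$, is convex. When $\eta$ is small, $B$ is large, and~\eqref{two} gives $Q(\ell_1)\ge1-C/B$ and $Q(\ell_0)\le1+C/B$. By convexity,
$$Q(\ell)\ge1-\frac{C_1(1+\ell)}B\quad\hbox{for }\ell_1\le\ell<\ell^*,$$
where $C_1$ depends only on $f$. Let $L>2$ be arbitrary. By~\eqref{B}, we can choose $k$ so close to $\kappa$ that $C_1(2+L)\le B/2$. Since $(1-x)^{-2}\le1+6x$ in $[0,1/2]$, we get
\begin{equation}\label{upper}
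b(\ell)\le B+6C_1(1+\ell)\quad\hbox{for }\ell_1\le\ell<\min(\ell^*,L+1).
\end{equation}

Let us check that $\ell^*>L$. In this paragraph, the bounds may depend on $k$ and $L$. If $\ell^*\le L$, then $a$ is bounded in $(0,\ell^*)$, and so is $\min_Dv_\lambda$ by~\eqref{hopf}. By the weak Harnack inequality, $v_\lambda$ is then bounded in $L^1(E)$ for each compact set $E\subset S_k$. By Corollary~\ref{cor2}, the extension of $v_\lambda$ by $0$ satisfies $-\Delta v_\lambda\le C'(1+v_\lambda)$ in $\R^2$. Hence
$$\|v_\lambda\|_\infty\le C''\big(1+\|v_\lambda\|_{L^1(S_k)}\big)\le C''\big(1+\|v_\lambda\|_{L^1(E)}+|S_k\setminus E|\,\|v_\lambda\|_\infty\big).$$
Choosing $E$ such that $C''|S_k\setminus E|\le1/2$, we find that $v_\lambda$ is uniformly bounded. This contradicts Proposition~\ref{pro1}.

\vskip0.2cm
\noindent{\it Step 4: the solutions grow at most like $\ell^{3/(1-r)}$.} For $2\le\ell\le L$, set
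$$t(\ell):=\min_{\ell D}u_\ell.$$
By~\eqref{hopf}, $u_\ell\ge c\,t(\ell)\ell^{-k}\psi$ in $\overline{S_k}$. With~\eqref{arc}, this gives $u_\ell^{1-r}\ge(1+M)Y_2$ on the arc $\{\rho=1\}$, where
$$1+M:=c\,\big(t(\ell)\,\ell^{-k}\big)^{1-r}.$$
Suppose that $M>0$, and consider in $S_k$ the function
$$y:=Y_2+M(Y_2-Y_1)\ge Y_2>0.$$
Since $Y_2=(y+MY_1)/(1+M)$ and $\cN(Y_1)=\cN(Y_2)=-(1-r)$, the convexity of $\cN$ gives $\cN(y)\ge-(1-r)$. Moreover, $y\le u_\ell^{1-r}$ on $\partial S_k$, and $-\Delta u_\ell\ge u_\ell^r$. By Lemma~\ref{lem3}, $y\le u_\ell^{1-r}$ in $S_k$. Dividing by $\psi^{1-r}$ and letting $x\to0$, we infer from~\eqref{B} that
$$b(\ell)\ge2^\eta B+(2^\eta-1)BM\ge B+cM.$$
When this is compared with~\eqref{upper}, the large constant $B$ cancels. Thus $M\le C\ell$, which is also true if $M\le0$. As $k(1-r)<2$, we conclude that
\begin{equation}\label{cubic}
t(\ell)^{1-r}\le C\ell^3\quad\hbox{for }2\le\ell\le L.
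\end{equation}

\vskip0.2cm
\noindent{\it Step 5: conclusion.} One has $-\Delta u_\ell\ge f(t(\ell))\,\mathbf 1_{\ell D}$ in $\ell S_\kappa$. By scaling, it follows that
\begin{equation}\label{lower}
t(\ell)\ge c\,\ell^2f(t(\ell)),
\end{equation}
and in particular $t(\ell)\ge c\,\ell^\kappa$. The constants in~\eqref{cubic} and~\eqref{lower} depend neither on $L$ nor on $k$. Let $T$ be so large that~\eqref{cubic} implies $t(2)<T$. Choose $L>2$ with $cL^\kappa>T$, and then $k$ as in Step~3. By continuity, there is $\ell\in(2,L)$ with $t(\ell)=T$. Then~\eqref{lower} and~\eqref{cubic} yield
$$f(T)\le C\,T\,\ell^{-2}\le C\,T^{1-2(1-r)/3}=C\,T^{(1+2r)/3}.$$
This proves~\eqref{growth}.\hfill$\Box$

\vskip0.3cm
\noindent{\it Proof of part~$(ii)$.} We recall Kennington's argument~\cite{ke} in this case. Let $m:=3/(1-r)$ and $H(w):=h(w^m)$. Since $H$ is concave, \eqref{growth} holds, so $f$ is sublinear and all bounded convex domains are admissible. If $u$ solves~\eqref{eq}, then $w:=u^{1/m}$ satisfies
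$$-\Delta w=\frac1{\Phi(w,\nabla w)},\qquad\Phi(w,p):=\frac{w^2}{(m-1)|p|^2w+H(w)/m}.$$
The denominator of $\Phi$ is positive and concave in $w$. Hence $\Phi(\cdot,p)$ is convex and increasing. The monotonicity gives uniqueness, by looking at a positive maximum of the difference of two such functions $w$.

By Lemma~\ref{lem1}, it is enough to prove the concavity of $w$ when $\Omega$ is smooth and strictly convex. Suppose that
$$(1-\mu)w(x)+\mu w(y)-w(z),\qquad z:=(1-\mu)x+\mu y,$$
has a positive maximum in $\overline\Omega\times\overline\Omega\times[0,1]$. At a maximum point, $x\ne y$, $0<\mu<1$ and $z\in\Omega$. By the Hopf lemma, $w$ has infinite inner normal derivative on $\partial\Omega$, so $x,y\in\Omega$. Then $\nabla w$ has the same value $p$ at $x$, $y$ and $z$. Let $\alpha:=\Phi(w(x),p)$, $\alpha':=\Phi(w(y),p)$ and $\bar\alpha:=(1-\mu)\alpha+\mu\alpha'$. Summing the second-order conditions in the directions $(\alpha e_i,\alpha'e_i)$ gives
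$$-\bar\alpha+\frac{\bar\alpha^2}{\Phi(w(z),p)}\le0.$$
Thus $\Phi(w(z),p)\ge\bar\alpha\ge\Phi((1-\mu)w(x)+\mu w(y),p)$. Since $\Phi(\cdot,p)$ is increasing, this contradicts the positivity of the maximum.\hfill$\Box$

\section{Proof of Theorem~\ref{th2}: convex nonlinearities}\label{sec5}

Constant functions have property $(Q_N)$ by part~$(ii)$ of Theorem~\ref{th1}. Assume now that $f$ is not constant and has property $(Q_N)$, hence $(Q_2)$. By Corollary~\ref{cor2}, $f'(+\infty)$ is finite, and it is positive. After a dilation, we can write
$$f(t)=t+g(t),\quad\hbox{with $g$ non-increasing and $g(t)=o(t)$ as $t\to+\infty$}.$$

\vskip0.1cm
\noindent{\it Step 1: $g_\infty:=g(+\infty)$ is positive.} Take $\omega=(0,1)$. By Corollary~\ref{cor2}, $M(\ell):=\|u_\ell\|_\infty\to+\infty$ as $\ell\to\ell^*$. The equation gives
\begin{equation}\label{sine}
\Big(\frac{\pi^2}{\ell^2}-1\Big)\int_0^\ell u_\ell\,\sin\frac{\pi x}\ell\,dx=\int_0^\ell g(u_\ell)\,\sin\frac{\pi x}\ell\,dx.
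\end{equation}
By concavity, the first integral is at least $c\,\ell M(\ell)$, while the second one is $o(\ell M(\ell))$. Hence $\ell^*=\pi$.

For $\ell$ near $\pi$, the slope $a(\ell)=u_\ell'(0)=(2\int_0^{M(\ell)}f)^{1/2}$ is comparable to $M(\ell)$. By Proposition~\ref{pro1}, $1/a$ is convex, and it tends to $0$ at $\pi$. Therefore $1/a(\ell)\le C(\pi-\ell)$ near $\pi$, and the left-hand side of~\eqref{sine} is bounded from below by a positive constant. Since $u_\ell\to+\infty$ in $(0,\pi)$ and $g\le g(0)$, Fatou's lemma gives $g_\infty>0$.

\vskip0.2cm
\noindent{\it Step 2: thin sectors.} Thus $0<g_\infty\le g\le g(0)$. For large $n$, let
$$\Omega_n:=\{0<\rho<n,\ 0<\theta<\pi/n\},\qquad u_n:=u_{\Omega_n}.$$
This sector is admissible because it lies in a strip of width less than $\pi$, and $u_n$ is quasi-concave by~\eqref{all}. For $\rho=n-n^{1/3}X$ with $0<X<n^{2/3}$, set
$$A_n(X):=\frac{2n^{1/3}}\pi\int_0^{\pi/n}u_n\sin n\theta\,d\theta,\qquad g_n(X):=\frac{2n}\pi\int_0^{\pi/n}g(u_n)\sin n\theta\,d\theta.$$
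With $\gamma:=4g_\infty/\pi$, one has $\gamma\le g_n\le4g(0)/\pi$ and
$$-A_n''+\frac{n^{1/3}}\rho A_n'+V_nA_n=g_n,\qquad V_n(X):=n^{2/3}\Big(\frac{n^2}{\rho^2}-1\Big)\ge2X.$$
The function $A_n$ vanishes at both endpoints. The above operator, applied to $2-e^{-X}$, gives at least $e^{-X}+2X\ge1$. Hence $0\le A_n\le C$.

We next bound $M_n:=\|u_n\|_\infty$. The extension of $u_n$ by $0$ satisfies $-\Delta u_n\le u_n+g(0)$ in $\R^2$, so
$$M_n\le C\Big(1+\sup_x\int_{B_1(x)}u_n\Big)\le C\Big(1+n\sup_\rho\int_0^{\pi/n}u_n\,d\theta\Big).$$
We split the last integral according to whether $n\theta\in[\delta,\pi-\delta]$ or not. This gives $M_n\le C_\delta n^{2/3}+C\delta M_n$, whence $M_n\le Cn^{2/3}$ by fixing $\delta$ small.

Since $V_n(X)\to2X$, a subsequence of $A_n$ converges in $C^1_{loc}((0,+\infty))$ to a bounded function $A\ge0$ with $-A''+2XA\ge\gamma$. In particular $A>0$. Fix $X>0$. In Cartesian coordinates, the functions
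$$(x_1,x_2)\mapsto n^{-2/3}u_n(n-n^{1/3}X+x_1,x_2)$$
are bounded. By~\eqref{bdry} and interior estimates, they converge along subsequences to bounded solutions of $\Delta v+v=0$ in $\R\times(0,\pi)$ which vanish on the boundary. By Fourier series, such a solution is a constant multiple of $\sin x_2$. The definition of $A_n$ shows that the constant is $A(X)$.

Two facts follow. First, $u_n\to+\infty$ near these points, so $g_n(X)\to\gamma$ and
\begin{equation}\label{airy}
-A''+2XA=\gamma\ \hbox{ in }(0,+\infty).
\end{equation}
Second, $A(X)\sin x_2$ is the pointwise limit of the quasi-concave functions $(X,x_2)\mapsto n^{-2/3}u_n(n-n^{1/3}X,x_2)$, so it is quasi-concave in $(0,+\infty)\times(0,\pi)$. Using the points $(X_i,\epsilon/A(X_i))$ as in Step~2 of Section~\ref{sec3}, we find that $w:=1/A$ is convex.

\vskip0.2cm
\noindent{\it Step 3: a contradiction.} By~\eqref{airy}, $A''=2X/w-\gamma$. The limit of $w(X)/X$ at $+\infty$ exists in $[0,+\infty]$. If it were larger than $2/\gamma$, then $\limsup A''<0$, which contradicts $A>0$. By convexity, $w-2X/\gamma$ is therefore non-increasing.

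If this function is negative somewhere, then $A''\ge c/X$ for large $X$, with $c>0$. So $A'\to+\infty$, whereas $A$ is bounded. If it is non-negative everywhere, then $A$ is concave and $0<A\le\gamma/(2X)$ in $(0,+\infty)$, which is impossible too. Theorem~\ref{th2} is proved.\hfill$\Box$

\begin{remark}
{\rm Steps~2 and~3 show that, for $f(t)=1+t$, the solution $u_{\Omega_n}$ is not quasi-concave for all large $n$, while $\lambda_1(\Omega_n)\to1$. By Lemma~\ref{lem1}, the same holds in smooth strictly convex domains close to $\Omega_n$.

Let $u$ be the solution in one of these domains, and let $M=\max u$. For $j\ge3$, the functions
$$f_j(t):=(1+t)(1-e^{-jt})-\big(t/(2M)\big)^j$$
are strictly concave, vanish at $0$ and have one positive zero. They increase to $1+t$ in $(0,M]$. For large $j$, problem~\eqref{eq} with $f_j$ has a unique solution~\cite{bo}, and these solutions increase to $u$. Hence quasi-concavity also fails in the plane for some concave Fisher--KPP nonlinearities.}
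\end{remark}

\section{Proof of Theorem~\ref{th3}: the tetrahedron}\label{sec6}

This proof does not use Sections~\ref{sec3}--\ref{sec5}. Let $u$ be the solution for a given $\lambda$. Near each point $(0,0,z)$ with $0<z<1$, the domain $\cT$ coincides with $\{x>0,\ y>0\}$. With $\xi=x+iy$, the function
$$P(x,y):=-\frac1\pi\,\mathrm{Im}(\xi^2\log\xi)-\frac{y^2}2$$
solves $-\Delta P=1$ in this quadrant and vanishes on its sides.

Extend $u$ and $\tilde u:=u-\lambda P$ as odd functions of $x$ and of $y$. The extension of $u$ has a bounded Laplacian, so it is locally Lipschitz-continuous. Then $-\Delta\tilde u=\lambda|u|^{s-1}u$ is H\"older-continuous, and $\tilde u$ is of class $C^2$ near the edge. Set $c_\lambda(z):=\partial_{xy}\tilde u(0,0,z)$. By oddness,
$$u(\epsilon,\epsilon,z)=\epsilon^2\big(\Lambda(\epsilon)+c_\lambda(z)+o(1)\big)\ \hbox{ as }\epsilon\to0^+,\qquad\Lambda(\epsilon):=\frac{2\lambda}\pi\log\frac1\epsilon+\mathrm{const}.$$
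Therefore, for each real number $\sigma$,
$$u(\epsilon_\sigma,\epsilon_\sigma,z)=\epsilon^2\big(\Lambda(\epsilon)+c_\lambda(z)-\sigma+o(1)\big),\qquad\epsilon_\sigma:=\epsilon\Big(1-\frac\sigma{2\Lambda(\epsilon)}\Big).$$
Apply this to $(z,\sigma)=(z_i,c_\lambda(z_i))$, $i=0,1$, and to the convex combinations of these two pairs. As $\epsilon_\sigma$ is affine in $\sigma$, we see that {\it $c_\lambda$ is concave in $(0,1)$ if $u$ is quasi-concave.}

Assume by contradiction that $u$ is quasi-concave along a sequence $\lambda\to+\infty$ if $s<1$, or $\lambda\to\lambda_1(\cT)^-$ if $s=1$. Set $\mu:=\lambda^{1/(1-s)}$ in the first case and $\mu:=1/(\lambda_1(\cT)-\lambda)$ in the second one. In both cases $\lambda/\mu\to0$, and $u/\mu$ converges uniformly to a positive solution $U$ of
$$-\Delta U=\nu\,U^s\ \hbox{ in }\cT,\qquad U=0\ \hbox{ on }\partial\cT.$$
If $s<1$, then $\nu=1$, and this holds because $u/\mu$ solves $-\Delta w=\lambda/\mu+w^s$ and is non-increasing in $\lambda$. If $s=1$, then $\nu=\lambda_1(\cT)$, and this follows from the expansion in eigenfunctions and elliptic estimates.

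By Schauder estimates, $c_\lambda/\mu$ converges to $c(z):=\partial_{xy}U(0,0,z)$, where $U$ is extended by odd reflections. Thus $c$ is concave. It is also positive. Indeed, in a small quarter ball centered at $(0,0,z)$, $U$ lies above the harmonic function with the same boundary values. The derivative $\partial_{xy}$ of the latter at the center is a positive multiple of the integral of $xy\,U$ over the sphere. To get a contradiction, it is then enough to show that $c(z)=o(z)$ as $z\to0^+$.

The tetrahedron lies in the cone $\Gamma:=\{0<x<z,\ y>0\}$. The harmonic polynomial $xyz(z^2-x^2)$, of degree $5$, is positive in $\Gamma$ and vanishes on $\partial\Gamma$. Write $X=(x,y,z)$. For each $\tau\in(0,5)$, the number $\tau(\tau+1)$ is then below the principal eigenvalue of the spherical section of $\Gamma$. So there is a bounded function $\Theta\ge1$ on this section such that
$$-\Delta\big(|X|^\tau\Theta(X/|X|)\big)=|X|^{\tau-2}\ \hbox{ in }\Gamma.$$
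By comparison, a bound $U=O(|X|^\sigma)$ implies $U=O(|X|^{2+s\sigma})$, provided that $2+s\sigma<5$.

Starting from $\sigma=0$, these exponents increase towards $2/(1-s)\in(3,+\infty]$. This is where $s>1/3$ is used. The first exponent $\sigma$ which exceeds $3$ is less than $5$, and it satisfies $\sigma\le2+s\sigma$. For small $z$, the functions $X\mapsto z^{-\sigma}U(zX)$ are therefore bounded in the ball of center $(0,0,1)$ and radius $1/4$, and they solve $-\Delta V=\nu z^{2+s\sigma-\sigma}|V|^{s-1}V$ there, with a bounded coefficient. Interior estimates give $c(z)=O(z^{\sigma-2})=o(z)$. Theorem~\ref{th3} is proved.\hfill$\Box$

{\footnotesize
\begin{thebibliography}{99}
\bibitem{abc} A. Ambrosetti, H. Brezis, G. Cerami, Combined effects of concave and convex nonlinearities in some elliptic problems, {\it J. Funct. Anal.} 122 (1994), 519--543.
\bibitem{ach} B. Andrews, J. Clutterbuck, D. Hauer, Non-concavity of the Robin ground state, {\it Camb. J. Math.} 8 (2020), 243--310.
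\bibitem{bms} W. Borrelli, S. Mosconi, M. Squassina, Concavity properties for solutions to $p$-Laplace equations with concave nonlinearities, {\it Adv. Calc. Var.} 17 (2024), 79--97; arXiv:2111.14801.
\bibitem{bl} H.~J. Brascamp, E.~H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, {\it J. Funct. Anal.} 22 (1976), 366--389.
\bibitem{bk} H. Brezis, S. Kamin, Sublinear elliptic equations in $\R^n$, {\it Manuscripta Math.} 74 (1992), 87--106.
\bibitem{bo} H. Brezis, L. Oswald, Remarks on sublinear elliptic equations, {\it Nonlinear Anal.} 10 (1986), 55--64.
\bibitem{cc} X. Cabr\'e, S. Chanillo, Stable solutions of semilinear elliptic problems in convex domains, {\it Selecta Math.} 4 (1998), 1--10.
\bibitem{cs} L.~A. Caffarelli, J. Spruck, Convexity properties of solutions to some classical variational problems, {\it Comm. Partial Differential Equations} 7 (1982), 1337--1379.
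\bibitem{hn} F. Hamel, N. Nadirashvili, Log-concavity and anti-maximum principles for semilinear and linear elliptic equations, {\it C. R. Math.} 363 (2025), 1555--1574.
\bibitem{hns} F. Hamel, N. Nadirashvili, Y. Sire, Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples, {\it Amer. J. Math.} 138 (2016), 499--527.
\bibitem{ist} K. Ishige, P. Salani, A. Takatsu, Characterization of $F$-concavity preserved by the Dirichlet heat flow, {\it Trans. Amer. Math. Soc.} 377 (2024), 5705--5748.
\bibitem{ke} A.~U. Kennington, Power concavity and boundary value problems, {\it Indiana Univ. Math. J.} 34 (1985), 687--704.
\bibitem{ko} N.~J. Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, {\it Indiana Univ. Math. J.} 32 (1983), 603--614.
\bibitem{li} P.-L. Lions, Two geometrical properties of solutions of semilinear problems, {\it Applicable Anal.} 12 (1981), 267--272.
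\bibitem{ml} L.~G. Makar-Limanov, Solution of Dirichlet's problem for the equation $\Delta u=-1$ in a convex region, {\it Math. Notes} 9 (1971), 52--53.
\bibitem{w} X.-J. Wang, Counterexample to the convexity of level sets of solutions to the mean curvature equation, {\it J. Eur. Math. Soc.} 16 (2014), 1173--1182.
\bibitem{z1} Y.~R.-Y. Zhang, Strictly stable solutions in uniformly convex planar domains may have nonconvex superlevel sets, arXiv:2607.06031.
\bibitem{z2} Y.~R.-Y. Zhang, A short survey on the convexity of level sets for divergence-form elliptic equations, arXiv:2610.39391.
\end{thebibliography}}

\end{document}
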